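# An Optimal Approximation for Budgeted Submodular Maximization over a Matroid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the maximization of a monotone submodular function subject to a matroid constraint and a constant number $d$ of budgets. A matroid alone, or one budget alone, allows a polynomial-time $(1-1/e)$-approximation, which is best possible. For their combination, and even for two budgets without a matroid, the best known ratio is $1-1/e-\varepsilon$, with a running time whose exponent grows with $1/\varepsilon$ [Kulik, Shachnai and Tamir (SODA 2009); Chekuri, Vondrák and Zenklusen (FOCS 2010)].

We remove $\varepsilon$ from both the ratio and the exponent, giving a randomized $(1-1/e)$-approximation in time $|I|^{O(d)}$. Its main component is a local search over almost integral points, whose additive loss is the value of only $O(d)$ elements. A deterministic version has ratio $1-1/e-\varepsilon$. Finally, we adapt the representative set technique to submodular objectives. This makes the exponent independent of $d$ as well, when all budgets but one may be exceeded by a factor of $1+\varepsilon$.

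## 1 Introduction

Many selection problems combine diminishing returns, a structural constraint and a few limited resources. The input consists of a matroid $(E,\mathcal I)$ on $n$ elements, a non-negative monotone submodular function $f$, costs $c_1,\dots,c_d:E\to\mathbb Q_{\ge0}$, and budgets $\beta_1,\dots,\beta_d\ge0$. The task is

$$\max f(S)\quad\text{s.t.}\quad S\in\mathcal I,\qquad c_i(S)\le\beta_i\ \text{ for all } i\in[d]. \tag{1}$$

We call (1) *budgeted submodular maximization over a matroid (BSM)*. Its special cases include budgeted maximum coverage, multidimensional knapsack, and submodular welfare with spending limits.

Let $\mathrm{OPT}(I)$ be the optimum of an instance $I$, and let $|I|$ be its encoding size. An *$\alpha$-approximation* returns a feasible set of value at least $\alpha\cdot\mathrm{OPT}(I)$. Even under a cardinality constraint, no constant $\alpha>1-1/e$ is attainable with polynomially many value queries [18]. For coverage functions such a ratio would imply P = NP [10].

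The ratio $1-1/e$ is attained for one budget [22] and for a matroid [3]. For BSM with constant $d$, the state of the art is the randomized $(1-1/e-\varepsilon)$-approximation of Chekuri, Vondrák and Zenklusen [4], which enumerates a number of elements that grows with $1/\varepsilon$. To our knowledge, it has been open whether $1-1/e$ itself is attainable in polynomial time, already for a matroid with one budget and for two budgets with no matroid. We prove the following.

**Theorem 1.** *There is a randomized algorithm for BSM that runs in time $|I|^{O(d)}$ and, with probability at least $1-2^{-n}$, returns a solution of value at least $(1-1/e)\cdot\mathrm{OPT}(I)$.*

**Theorem 2.** *There is a deterministic $(1-1/e-\varepsilon)$-approximation for BSM that runs in time $2^{O(1/\varepsilon)}\cdot|I|^{O(d)}$.*

**Theorem 3.** *There is a deterministic algorithm that, given a BSM instance and $\varepsilon>0$, returns an independent set $S$ with*

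$$f(S)\ge(1-1/e-\varepsilon)\cdot\mathrm{OPT}(I),\qquad c_1(S)\le\beta_1,\qquad c_i(S)\le(1+\varepsilon)\beta_i\ \text{ for } i\ge2 .$$

*Its running time is $\Gamma(d,\varepsilon)\cdot|I|^{O(1)}$, for a computable function $\Gamma$ and an absolute constant in the exponent.*

### 1.1 Related Work

Sviridenko [22] handles one budget by enumerating three elements and continuing greedily. Kulik, Shachnai and Tamir [15] obtain $1-1/e-\varepsilon$ for $d$ budgets, and Chekuri et al. [4] add a matroid. Both algorithms round a fractional solution at random. They enumerate until the remaining costs are small enough for concentration, which causes both the loss of $\varepsilon$ and the growing exponent. For a matroid and one budget, Sarpatwar, Schieber and Shachnai [20] give a combinatorial algorithm of ratio $(1-e^{-2})/2$.

For a matroid alone, Filmus and Ward [11] reach $1-1/e$ by local search on an auxiliary function. Buchbinder and Feldman [2] give a deterministic version that loses $\varepsilon$. Non-monotone objectives are treated deterministically in [5], and with the rank as a parameter in [19]. The rank is unbounded in our results.

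For linear objectives, Grandoni and Zenklusen [12] handle a matroid with $d$ budgets using the sparsity of LP vertices. Berger et al. [1] handle two matroids with one budget, losing the profit of two elements. Doron-Arad, Kulik and Shachnai [6, 7] introduced *representative sets* to obtain efficient approximation schemes for one budget; see also [8].

### 1.2 Contribution and Techniques

Our algorithms resemble the framework of [7]. It selects the few *profitable* elements of a solution by enumeration over a small representative set. It completes them with a solver for the *non-profitable* elements, whose error is the profit of $O(1)$ elements. Both parts rely on a linear objective, and we give a submodular counterpart of each.

**Non-profitable elements.** Let $\delta$ be the largest value of a single element. Our solver finds a solution of value $(1-1/e)\mathrm{OPT}-O(d)\cdot\delta$. Enumerating $O(d)$ elements then suffices: as in [22], they are obtained at their full value, and this surplus pays for the error.

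The solver runs local search on the auxiliary function of [2, 11]. A single exchange may violate a budget, so we allow fractional exchanges, and we evaluate fractional points by the *Lovász extension*. This extension is convex, so after each exchange we can return to a point with at most $2d$ fractional coordinates without decreasing it. At such a point, a single exchange sees marginal values with respect to sets that differ in at most $2d$ elements. The fractional elements are therefore paid for once, at the end, rather than in every step. Maximizing a convex extension by repeated linearization is a familiar heuristic (see, e.g., [17]). The new step is that its local optima certify the optimal ratio up to $O(d)$ elements.

**Profitable elements.** Theorems 1 and 2 enumerate over the whole ground set. For Theorem 3 we replace this by enumeration over the *exchange sets* of [7]. Marginal values change during the search, so fixed exchange sets do not suffice. If an optimal element cannot replace its current representative, then it lies in the span of a small known set. We restrict its candidates to that span and rebuild the exchange sets. This adapts the recursion over shrinking universes in [7]; related recursions appear in Huang and Ward [14]. We also use the profit gap argument of [6, 7], and Ene and Nguyen's idea [9] of taking the cheapest element with sufficient marginal value.

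**Organization of the paper:** Section 2 fixes notation. Section 3 presents the main algorithm and proves Theorems 1 and 2. Section 4 gives the local search behind the solver, and Section 5 proves Theorem 3. Section 6 lists open questions. The auxiliary function is analyzed in Appendix A.

## 2 Preliminaries

We write $[k]=\{1,\dots,k\}$ and $s_+=\max\{s,0\}$. The sets $S+a$ and $S-a$ are obtained by adding and removing the element $a$. We identify a function $c$ on elements with a vector, and write $c(S)=\sum_{a\in S}c(a)$. We use the inequality

$$(s+t)_+^2\le s_+^2+2s_+t+t^2\qquad(s,t\in\mathbb R). \tag{2}$$

### 2.1 Matroids and Submodular Functions

For a set function $\Phi$, let $\Phi(a\mid S)=\Phi(S+a)-\Phi(S)$. A *polymatroid function* is a monotone submodular function with $\Phi(\emptyset)=0$. For such a function we write

$$\partial_S(a)=\Phi(S+a)-\Phi(S-a),\qquad \partial_S(X)=\sum_{a\in X}\partial_S(a).$$

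We use the standard notions of rank, span, contraction and truncation [21]. The *matroid polytope* $P$ is the convex hull of the vectors $\mathbf 1_A$ of independent sets. An *exchange* for an independent set $A$ is a vector $\mathbf 1_B-\mathbf 1_A$, where $B$ is independent, $|B\setminus A|\le1$ and $|A\setminus B|\le1$.

**Lemma 4.** *If $A$ and $O$ are independent, then $\mathbf 1_O-\mathbf 1_A$ is a sum of exchanges for $A$ with pairwise disjoint supports.*

For $|A|=|O|$ this is Brualdi's theorem [21, Corollary 39.12a]. Otherwise, choose a subset $D$ of the larger set that augments the smaller one to equal size. Each element of $D$ gives an exchange by itself. The remaining elements are covered by applying the theorem to $A$ and $O\setminus D$ (if $O$ is larger), or to $A$ and $O\cup D$.

**Lemma 5** ([12, 13]). *Every vertex of $\{x\in P: c_i\cdot x\le b_i\text{ for all } i\in[d]\}$ has at most $2d$ fractional coordinates. A vertex maximizing a given linear function can be found in polynomial time. A point of $P\subseteq\mathbb R^m$ can be written in polynomial time as a convex combination of at most $m+1$ independent sets.*

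For an ordering $\sigma$ of the ground set, let $g^\sigma(a)$ be the marginal value of $a$ over its predecessors. The *Lovász extension* of $\Phi$ is $\Phi^L(x)=\max_\sigma g^\sigma\cdot x$.

**Lemma 6** ([16]). *For a polymatroid function $\Phi$ and $x\ge0$, this maximum is attained by every ordering that is non-increasing in $x$.*

The next lemma is the basic exchange set construction.

**Lemma 7** ([7, Appendix C]). *Let $B$ be a minimum $c$-cost basis of the matroid restricted to $U$ and truncated to rank $k$. Let $\Delta$ be independent with $|\Delta|\le k$, and let $a\in(\Delta\cap U)\setminus B$. Then some $t\in B\setminus\Delta$ satisfies $c(t)\le c(a)$ and makes $\Delta-a+t$ independent.*

### 2.2 Instance Definition

The matroid and $f$ are given by oracles, and $d\ge1$. We take $f$ to be integer valued, and $|I|$ includes the bit length of $f(E)$. A *solution* is a set that is feasible in (1).

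An instance is *normalized* if $f(\emptyset)=0$, every singleton is a solution, and all budgets equal $1$. To normalize, subtract $f(\emptyset)$, delete the infeasible singletons, and scale the costs. A zero budget then has only zero costs and may be set to $1$. Let $\delta(I)=\max_a f(\{a\})$. If $\delta(I)=0$, the empty set is optimal, so we assume $\delta(I)>0$.

Following [2], the *$\ell$-lift* of $I$ has ground set $\hat E=E\times[\ell]$ and projection $\pi:\hat E\to E$. Copies of an element are parallel and inherit its costs. Thus $S\subseteq\hat E$ is independent if and only if $\pi$ is injective on $S$ and $\pi(S)\in\mathcal I$. If $O$ is a solution of $I$, then $O\times\{p\}$ is a solution of the lift for every $p\in[\ell]$.

## 3 The Algorithm

The search optimizes an auxiliary function on the lift, whose marginal values certify the value of a set.

**Definition 8.** *Let $I$ be normalized, $\delta=\delta(I)$ and $\ell\ge2$. A polymatroid function $\Phi$ on $\hat E$ is an* $\ell$-guide *if the following hold.*

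1. *$\Phi(\{a\})\le\delta$ for all $a\in\hat E$, and $\Phi(S)\le\ell\cdot f(\pi(S))$ for all $S\subseteq\hat E$.*
2. *For all $K\subseteq A\subseteq\hat E$ and $O\subseteq E$ there is $p\in[\ell]$ such that*

$$f(\pi(K))\ge\Big(1-\frac1e-\frac1\ell\Big)f(O)-\Big(\partial_A(O\times\{p\})-\partial_K(K)\Big)-\delta|A\setminus K|-\frac\delta\ell .$$

**Lemma 9.** *There is an $\ell$-guide that can be evaluated in time $2^\ell\cdot\mathrm{poly}(|I|,\ell)$. Moreover, in time $\mathrm{poly}(|I|,\ell)$ one can sample a polymatroid function that can be evaluated in time $\mathrm{poly}(|I|,\ell)$ and is an $\ell$-guide with probability at least $1-2^{-\ell}$.*

The function is that of [2]. Appendix A repeats its analysis, since we need two different sets $K$ and $A$. The local search produces the following object.

**Definition 10.** *Let $m=|\hat E|$. Sets $K\subseteq A\subseteq\hat E$ form a* stationary pair *for $\Phi$ if the following hold.*

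1. *$K$ is independent, and $c_i(K)\le1+1/m$ for all $i$.*
2. *$|A\setminus K|\le2d$.*
3. *$\partial_A(O)\le\partial_K(K)+(2d+1)\delta$ for every solution $O$ of the lift.*

**Lemma 11.** *Let $\Phi$ be a polymatroid function on $\hat E$ with $\Phi(\{a\})\le\delta$ for all $a$. A stationary pair can be found deterministically in time $\mathrm{poly}(|I|,\ell)$, counting each evaluation of $\Phi$ as one step.*

The proof is in Section 4. The lemma gives our solver for non-profitable elements.

**Lemma 12.** *Given a normalized instance $I$ and an $\ell$-guide, a deterministic algorithm* Solver *returns, within the time bound of Lemma 11, a solution $S$ with*

$$f(S)\ge(1-1/e-1/\ell)\cdot\mathrm{OPT}(I)-(5d+2)\cdot\delta(I).$$

*Proof.* Compute a stationary pair $(K,A)$, and apply Definition 8 to an optimal solution. This gives

$$f(\pi(K))\ge(1-1/e-1/\ell)\,\mathrm{OPT}(I)-(2d+1)\delta-2d\delta-\delta .$$

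Go over the budgets, and whenever budget $i$ is violated, delete an element of largest $c_i$-cost from $\pi(K)$. There are at most $m$ elements, so the remaining cost is at most $(1+1/m)(1-1/m)\le1$. At most $d$ elements are deleted, and each deletion loses at most $\delta$. ∎

If a sampled function has a singleton of value above $\delta$, Solver returns $\emptyset$. Its output is therefore always a solution. Let $q=14d+9$, and note that $q\ge e(5d+3)$.

**Definition 13.** *For a solution $F$ with $|F|=q$, the* residual instance *$I_F$ has ground set*

$$\{a\notin F:\ F+a\text{ is a solution and } f(a\mid F)\le f(F)/q\}.$$

*Its matroid is obtained by contracting $F$ and restricting to this set. Its objective is $S\mapsto f(F\cup S)-f(F)$. Its budgets are $\beta_i-c_i(F)$, normalized as in Section 2.2.*

> **Algorithm 1:** Main$(I,\ell)$
> 1. Record every solution $F$ with $|F|\le q$.
> 2. For each solution $F$ with $|F|=q$, construct an $\ell$-guide for $I_F$, run Solver to obtain $S_F$, and record $F\cup S_F$.
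> 3. Return a recorded set of maximum value.

**Proofs of Theorem 1 and Theorem 2:** Every recorded set is a solution. Let $O$ be optimal. If $|O|\le q$, then $O$ is recorded.

Otherwise, order $O$ greedily, so that each element has the largest marginal value over its predecessors among those remaining. Let $F$ consist of the first $q$ elements. By submodularity, for $a\in O\setminus F$ the value $f(a\mid F)$ is at most each of the first $q$ marginal values. Hence $f(a\mid F)\le f(F)/q$. So $O\setminus F$ is a solution of $I_F$, and

$$\mathrm{OPT}(I_F)\ge\mathrm{OPT}(I)-f(F),\qquad\delta(I_F)\le f(F)/q .$$

For Theorem 1, take $\ell=n+1$ and sample the guides. The guide for this $F$ is valid with probability at least $1-2^{-n}$. Since $\mathrm{OPT}(I_F)/\ell\le\delta(I_F)$, Lemma 12 gives

$$f(F\cup S_F)\ge f(F)+\Big(1-\frac1e\Big)\big(\mathrm{OPT}(I)-f(F)\big)-\frac{5d+3}{q}f(F)\ge\Big(1-\frac1e\Big)\mathrm{OPT}(I).$$

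For Theorem 2, assume $\varepsilon\le1/2$, take $\ell=\lceil1/\varepsilon\rceil$, and use the exact guides. The same computation holds with $1-1/e-\varepsilon$ in place of $1-1/e$. In both cases there are $n^{O(d)}$ calls to Solver, so Lemmas 9 and 11 give the running times. ∎

## 4 Stationary Pairs for Non-Profitable Elements

This section proves Lemma 11. All sets and vectors live in the lift, whose matroid polytope is $P$. Scale $\Phi$ so that $\delta=1$, and recall that all costs lie in $[0,1]$. Set

$$\kappa=m^3,\qquad\eta=\frac1{2\kappa dm},\qquad\theta=\frac{\eta}{8m^2},\qquad\zeta=\frac{\theta}{3\kappa dm}.$$

We move the budgets into the objective, by defining

$$\Pi(x)=\kappa\sum_{i=1}^d(c_i\cdot x-1)_+^2,\qquad\Psi(x)=\Phi^L(x)-\Pi(x).$$

Only violated budgets contribute to $\nabla\Pi(x)$. Hence every solution $O$ satisfies

$$\nabla\Pi(x)\cdot(\mathbf 1_O-x)\le0. \tag{3}$$

> **Algorithm 2:** Stationary$(\Phi)$
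> 1. Initialize $x\leftarrow0$.
> 2. Write $x=\sum_j\mu_j\mathbf 1_{A_j}$ as a convex combination of at most $m+1$ independent sets, with all $\mu_j>0$.
> 3. Look for an index $j$ and an exchange $v$ for $A_j$ such that $y=x+\eta\mu_jv$ satisfies $\Psi(y)\ge\Psi(x)+2\theta$. If there is none, return $K=\{a:x_a=1\}$ and $A=\{a:x_a>0\}$.
> 4. Let $\sigma$ be non-increasing in $y$. Let $b_i$ be $c_i\cdot y$ rounded up to a multiple of $\zeta$.
> 5. Set $x$ to a vertex of $\{z\in P:c_i\cdot z\le b_i\text{ for all }i\}$ maximizing $g^\sigma\cdot z$. Go to Step 2.

**Claim 14.** *Throughout the algorithm, $x\in P$ has at most $2d$ fractional coordinates and $\Psi(x)\ge0$. The running time is polynomial.*

*Proof.* The point $y$ is obtained by moving weight $\eta\mu_j$ from $A_j$ to another independent set. So $y\in P$, and $y$ is feasible in Step 5. The new point $x'$ has at most $2d$ fractional coordinates by Lemma 5. By Lemma 6,

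$$\Phi^L(x')\ge g^\sigma\cdot x'\ge g^\sigma\cdot y=\Phi^L(y).$$

Also $c_i\cdot x'\le c_i\cdot y+\zeta$ and $c_i\cdot y\le m$. By (2), $\Pi(x')\le\Pi(y)+\kappa d(2m\zeta+\zeta^2)\le\Pi(y)+\theta$.

Each iteration thus raises $\Psi$ by at least $\the$$\theta$. Since $\Psi(0)=0$ and $\Psi\le\Phi^L\le m$, there are at most $m/\theta$ iterations. The numbers $b_i$ lie on a fixed grid, so every $x$ has polynomial encoding size. ∎

Now fix the final point $x$ and the returned sets $K\subseteq A$, and let $R=A\setminus K$. Fix an ordering of $R$ that is non-increasing in $x$, and let $R_{<a}$ be the set of predecessors of $a$ in it. Define

$$u(a)=\begin{cases}\partial_K(a)&a\in K,\\ \Phi(a\mid K\cup R_{<a})&a\in R,\\ \Phi(a\mid A)&a\notin A.\end{cases}$$

By submodularity, $0\le\partial_A(a)\le u(a)\le1$ for every $a$. The vector $u$ need not be a subgradient of $\Phi^L$, but it acts as one along every single exchange.

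**Claim 15.** *If $v$ is an exchange for some $A_j$ and $0\le t\le\mu_j$, then $\Phi^L(x+tv)\ge\Phi^L(x)+t\,u\cdot v$.*

*Proof.* We have $K\subseteq A_j\subseteq A$. So the support of $v$ contains at most one element of $K$, which is removed, and at most one element outside $A$, which is added. Choose an ordering $\sigma$ as follows.

- List $K$ first, ending with the removed element if it lies in $K$.
- Then list $R$ in its fixed order.
- Then list the rest, starting with the added element if it lies outside $A$.

This ordering is non-increasing in $x$, and $g^\sigma$ agrees with $u$ on the support of $v$. Therefore $\Phi^L(x+tv)\ge g^\sigma\cdot(x+tv)=\Phi^L(x)+t\,u\cdot v$. ∎

**Proof of Lemma 11:** The set $K\subseteq A_j$ is independent, and $|R|\le2d$. Since $\Psi(x)\ge0$, we have $\kappa(c_i\cdot x-1)_+^2\le m$. Hence $c_i(K)\le c_i\cdot x\le1+1/m$.

For the third property, let $O$ be a solution. By Lemma 4, each vector $\mathbf 1_O-\mathbf 1_{A_j}$ is the sum of a family $V_j$ of at most $m$ exchanges for $A_j$. Every exchange has $|c_i\cdot v|\le1$. By Claim 15, inequality (2) and the stopping rule, each $v\in V_j$ satisfies

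$$2\theta>\Psi(x+\eta\mu_jv)-\Psi(x)\ge\eta\mu_j\big(u-\nabla\Pi(x)\big)\cdot v-\kappa d\eta^2\mu_j^2 .$$

Sum this over all $j$ and $v\in V_j$. There are at most $2m^2$ terms, and $\sum_j\mu_j\sum_{v\in V_j}v=\mathbf 1_O-x$. Using (3) and $\sum_j\mu_j^2\le1$, we obtain

$$\frac\eta2=4m^2\theta\ge\eta\,u\cdot(\mathbf 1_O-x)-\kappa dm\eta^2=\eta\,u\cdot(\mathbf 1_O-x)-\frac\eta2 .$$

Thus $u(O)\le u\cdot x+1$, and

$$\partial_A(O)\le u(O)\le u(K)+|R|+1\le\partial_K(K)+2d+1 .\qquad∎$$

## 5 Exchange Sets for Profitable Elements

This section proves Theorem 3. Let $I$ be normalized, write $\mathrm{OPT}=\mathrm{OPT}(I)$, and assume that $\ell=1/\varepsilon\ge4$ is an integer. To *guess* a quantity means to try all its possible values.

Since $\delta(I)\le\mathrm{OPT}\le n\delta(I)$, we can guess $W\in[\mathrm{OPT},2\,\mathrm{OPT}]$ from $O(\log n)$ values. Replace $f$ by $\min\{f,W\}$, which preserves monotonicity, submodularity and the optimum. Scale so that $W=1$. Let $\Phi$ be the exact $\ell$-guide, so that $\Phi\le\ell$.

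Put $\tau=\varepsilon^4/(3d)$. Given numbers $b_1,\dots,b_d$, an element $a$ is *cheap* if $c_i(a)\le\tau b_i$ for all $i$. The next lemma splits a near-optimal solution into profitable elements $H$ and cheap elements $L$.

**Lemma 16.** *There are numbers $b_1,\dots,b_d$ and disjoint sets $H=\{h_1,\dots,h_k\}$ and $L$, with $H\cup L$ a solution and $1\le k\le3^\ell(2d/\tau+1)$, such that the following hold.*

1. *All elements of $L$ are cheap, and $c_i(L)\le b_i$ for all $i$.*
2. *$c_1(H)+(1+\varepsilon)b_1\le1$, and $c_i(H)+(1+\varepsilon)b_i\le1+3\varepsilon$ for $i\ge2$.*
3. *$f(H\cup L')\ge(1-3\varepsilon)\,\mathrm{OPT}$ whenever $L'\subseteq L$ and $|L\setminus L'|\le k$.*
4. *$b_1=j\varepsilon c_1(a)$ for some $a\in E$ and integer $0\le j\le n\ell$. For $i\ge2$, $b_i\in\{\varepsilon,2\varepsilon,\dots,1\}$.*

*Proof.* Fix an optimal solution $O$ in any order, and let $w(a)$ be the marginal value of $a\in O$ over its predecessors. Then $w(O)=\mathrm{OPT}$, and $f(Y)\ge w(Y)$ for all $Y\subseteq O$.

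Sort $O$ by non-increasing $w$, and let $k_0=2d/\tau+1$. The ranges of positions $(s,3s]$, for $s=k_0,3k_0,\dots,3^{\ell-1}k_0$, are disjoint. So one of them has weight at most $\varepsilon\,\mathrm{OPT}$. For this $s$, let $H$ consist of the first $\min\{s,|O|\}$ elements. Then

$$\text{any set of at most }2s\text{ elements of }O\setminus H\text{ has weight at most }\varepsilon\,\mathrm{OPT}. \tag{4}$$

Let $\rho_i=c_i(O\setminus H)$. For $i\ge2$, let $b_i$ be the least positive multiple of $\varepsilon$ that is at least $\rho_i$. If $\rho_1=0$, let $b_1=0$. Otherwise let $a$ maximize $c_1$ in $O\setminus H$. Since $c_1(a)\le\rho_1\le nc_1(a)$, the interval $[(1-2\varepsilon)\rho_1,(1-\varepsilon)\rho_1]$ contains a multiple of $\varepsilon c_1(a)$, which we take as $b_1$. Properties 2 and 4 follow.

Let $L_0$ be the set of cheap elements of $O\setminus H$. Since $\rho_i\le2b_i$ for all $i$, at most $2d/\tau$ elements of $O\setminus H$ lie outside $L_0$. Sort $L_0$ by non-increasing $w/c_1$, with zero-cost elements first. Let $L$ be the longest prefix with $c_1(L)\le b_1$. Property 1 holds.

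As $b_1\ge(1-2\varepsilon)c_1(L_0)$, the set $L$ together with the next element, if there is one, has weight at least $(1-2\varepsilon)w(L_0)$. The elements outside $L_0$, this next element, and $L\setminus L'$ number at most $k_0+k\le2s$. By (4), $w(H\cup L')\ge(1-2\varepsilon)\,\mathrm{OPT}-\varepsilon\,\mathrm{OPT}$. ∎

The algorithm guesses $k$ and $b_1,\dots,b_d$. For every $j\in[k]$ and $i\ge2$, it also guesses $\bar c_{ij}$, the cost $c_i(h_j)$ rounded up to a multiple of $\varepsilon/k$. The initial *universe* of $h_j$ is

$$U_j=\{a\in\hat E:\ c_i(a)\le\bar c_{ij}\text{ for all } i\ge2\}.$$

Given universes $U=(U_1,\dots,U_k)$, the *exchange set* $B_j$ is a minimum $c_1$-cost basis of the lift restricted to $U_j$ and truncated to rank $k$. A *seed* is a tuple in $B_1\times\dots\times B_k$ of distinct elements that form an independent set. There are at most $k^k$ seeds.

A *state* $(U,T,X)$ consists of universes, *representatives* $T=(t_1,\dots,t_k)$ with $t_j\in U_j$, and a set $X$ of cheap elements of $\hat E\setminus T$. The representatives are distinct, and $A=T\cup X$ is independent. The state is *good* if, for every $j$, the universe $U_j$ contains all copies of $h_j$ and $c_1(t_j)\le c_1(h_j)$.

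Suppose that each $U_j$ contains all copies of $h_j$. Start from $H\times\{1\}$, and apply Lemma 7 for $j=1,\dots,k$ whenever $(h_j,1)\notin B_j$. This shows that

$$\text{some seed }T\text{ makes }(U,T,\emptyset)\text{ good}. \tag{5}$$

The cheap elements are chosen by integral local search on

$$\Lambda(T,X)=\Phi(T\cup X)-\ell^3\sum_{i:\,b_i>0}\big(c_i(X)/b_i-1\big)_+^2 .$$

Procedure Improve keeps $T$ fixed. It applies exchanges to $X$, in the lift contracted by $T$ and restricted to the cheap elements, as long as one raises $\Lambda$ by at least $\varepsilon/m$.

**Lemma 17.** *If initially $\Lambda\ge0$, then* Improve *stops after at most $m\ell^2$ exchanges. At that point $c_i(X)\le(1+\varepsilon)b_i$ for all $i$. Moreover,*

$$\partial_A(Y)\le\partial_A(X)+2\varepsilon$$

*for every set $Y\subseteq\hat E\setminus T$ of cheap elements such that $T\cup Y$ is independent and $c_i(Y)\le b_i$ for all $i$.*

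*Proof.* The first two statements follow from $\Lambda\ge0$ and $\Phi\le\ell$. (If $b_1=0$, cheap elements have zero $c_1$-cost.)

By Lemma 4, $\mathbf 1_Y-\mathbf 1_X$ is a sum of at most $m$ exchanges $v$ with disjoint supports. By submodularity, applying $v$ changes $\Phi$ by at least $\partial_A\cdot v$. We bound the change in the penalty by (2). The linear terms have a non-positive sum, as in (3). For the quadratic terms, note that $|c_i\cdot v|\le\tau b_i$ and $\sum_v|c_i\cdot v|\le c_i(X)+c_i(Y)\le3b_i$. They therefore sum to at most $3d\tau\ell^3=\varepsilon$. Each exchange gains less than $\varepsilon/m$, so $\partial_A(Y)-\partial_A(X)-\varepsilon\le\varepsilon$. ∎

Let $\gamma=\varepsilon/k$. When replacing $t_j$, we protect the other representatives and the valuable cheap elements:

$$Z_j=(T-t_j)\cup\{z\in X:\ \Phi(z\mid A-t_j-z)>\gamma\}.$$

These marginal values sum to at most $\Phi(A)\le\ell$, so $|Z_j|\le k(\ell^2+1)$. The candidates for replacing $t_j$ are

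$$N_j=\{t\in U_j\setminus\mathrm{span}(Z_j):\ \Phi(t\mid A-t_j)\ge\partial_A(t_j)+2\gamma\}.$$

> **Algorithm 3:** Search$(U,T,X)$
> 1. Run Improve, and record $\pi(T\cup X)$.
> 2. If the recursion depth is $D=(k^2(\ell^2+1)+1)(k\ell^2+1)$, return.
> 3. For each $j\in[k]$, make the following calls, each from the state reached in Step 1.
>    - *Restrict.* Let $U'$ be $U$ with $U_j$ replaced by $U_j\cap\mathrm{span}(Z_j)$. Call Search$(U',T',\emptyset)$ for every seed $T'$ of $U'$.
>    - *Replace.* If $N_j\ne\emptyset$, replace $t_j$ by an element $t\in N_j$ of minimum $c_1$-cost. If this creates a circuit, delete an element $z\in X\setminus Z_j$ of the circuit. Call Search on the resulting state.

The Replace step is well defined. The element $t$ lies outside $A$, because its marginal value is positive and exceeds that of $t_j$. The set $A-t_j+t$ contains at most one circuit. This circuit is not contained in $Z_j+t$, since $t\notin\mathrm{span}(Z_j)$, so $z$ exists.

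Deleting $z$ loses at most $\gamma$ and does not increase the penalty. Hence Replace raises $\Lambda$ by at least $\gamma$. A call with $X=\emptyset$ starts with $\Lambda\ge0$, so Lemma 17 applies in every call.

**Lemma 18.** *Suppose that the guesses are correct and the state after Step 1 is good. Then one of the calls in Step 3 has a good state, or $f(\pi(A))\ge(1-1/e-13\varepsilon)\,\mathrm{OPT}$.*

*Proof.* The copies of $h_j$ are parallel, so either all or none of them lie in $\mathrm{span}(Z_j)$. If they all do for some $j$, then Restrict yields a good state by (5). If some copy of $h_j$ lies in $N_j$, then Replace chooses $t$ with $c_1(t)\le c_1(h_j)$, and its state is good.

Suppose that neither case occurs for any $j$. We claim that every copy $h$ of $h_j$ satisfies

$$\partial_A(h)\le\partial_A(t_j)+2\gamma. \tag{6}$$

This is trivial if $h=t_j$. If $h\notin A$, then $\partial_A(h)\le\Phi(h\mid A-t_j)$, and (6) follows from $h\notin N_j$. If $h\in A-t_j$, then $h\in X\setminus Z_j$, and so $\partial_A(h)\le\gamma$.

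By matroid augmentation, there is $L'\subseteq L\setminus\pi(T)$ such that $|L\setminus L'|\le k$ and $\pi(T)\cup L'$ is independent. For each $p\in[\ell]$, apply Lemma 17 to $Y=L'\times\{p\}$, and add (6) over $j$. This gives

$$\partial_A\big((H\cup L')\times\{p\}\big)\le\partial_A(A)+4\varepsilon .$$

Now apply Definition 8 with $K=A$ and $\delta\le1$. By Lemma 16,

$$f(\pi(A))\ge(1-1/e-\varepsilon)(1-3\varepsilon)\,\mathrm{OPT}-5\varepsilon .$$

The lemma follows since $\mathrm{OPT}\ge1/2$. ∎

**Proof of Theorem 3:** For every guess and every seed $T$ of the initial universes, call Search$(U,T,\emptyset)$. Return the recorded set of largest original value among those with $c_1\le1$ and $c_i\le1+4\varepsilon$ for $i\ge2$.

For the correct guess, some initial state is good by (5). Follow calls with good states for as long as possible. We bound the length of this path.

A Restrict step for $j$ lowers the rank of $U_j$, because $t_j\in U_j\setminus\mathrm{span}(Z_j)$. After the first such step, this rank is at most $k(\ell^2+1)$, and it stays positive in a good state. So the path has at most $k^2(\ell^2+1)$ Restrict steps. Before, between and after these steps, each run of Replace steps has length at most $\ell/\gamma=k\ell^2$.

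The path therefore ends at depth less than $D$, where Lemma 18 gives the value guarantee. At this state, $c_1(T)\le c_1(H)$ and $c_i(T)\le c_i(H)+\varepsilon$ for $i\ge2$. By Lemmas 16 and 17, the recorded set satisfies the required cost bounds.

The guesses of $W$ and $b_1$ have $\mathrm{poly}(n,\ell)$ options. The number of other guesses, the depth $D$, and the number of calls in Step 3 are bounded by functions of $d$ and $\varepsilon$. Apart from its recursive calls, each call takes time $\Gamma'(d,\varepsilon)\cdot|I|^{O(1)}$ for a computable $\Gamma'$. Rescaling $\varepsilon$ completes the proof. ∎

## 6 Discussion

We have shown that a constant number of budgets costs nothing in the approximation ratio of monotone submodular maximization over a matroid. The solver of Lemma 12 is polynomial in $d$ as well. Hence a ratio of $1-1/e-O(\varepsilon)$ needs no enumeration when every element has value at most $\varepsilon\,\mathrm{OPT}/d$.

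Our two treatments of profitable elements have different limits. Theorem 1 needs the actual elements of an optimal solution, because their surplus pays for the solver's error. Exchange sets make the exponent independent of $d$, but they give no surplus and keep only one budget exact. The function $\Gamma$ in Theorem 3 is doubly exponential in $1/\varepsilon$, and we did not optimize it or the depth $14d+9$ of the enumeration.

It remains open how small this depth can be, even for $d=1$. It would also be interesting to obtain an additive guarantee like Lemma 12 for non-monotone functions or for two matroids. With two matroids, a vertex may have many fractional coordinates, so our argument does not apply.

## A Omitted Proofs from Section 3

**Proof of Lemma 9:** For $S\subseteq\hat E$ and $J\subseteq[\ell]$, let $S_J=\pi(S\cap(E\times J))$. The map $S\mapsto f(S_J)$ is a polymatroid function. Let $G_j(S)$ be the average of $f(S_J)$ over all $J$ of size $j$. Thus $G_0(S)=0$ and $G_\ell(S)=f(\pi(S))$. Define

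$$\omega_j=(1+1/\ell)^{j-1-\ell},\qquad\Phi(S)=\sum_{j=1}^\ell\frac{\omega_j}{j}\,G_j(S).$$

This is a polymatroid function, and it can be evaluated with $2^\ell$ queries to $f$. The weights satisfy

$$\omega_{\ell+1}=1,\qquad\omega_{j+1}-\omega_j=\omega_j/\ell,\qquad 1/e\le\omega_1\le1/e+1/\ell .$$

In particular, $\sum_{j\le\ell}\omega_j/\ell=1-\omega_1\le1-1/e$. For a singleton, $G_j(\{a\})\le j\delta/\ell$, so $\Phi(\{a\})\le(1-1/e)\delta$. Also $\Phi(S)\le\ell f(\pi(S))$, since each of the $\ell$ coefficients is at most $1$. This proves the first property of Definition 8.

For the second property, fix $K\subseteq A$ and $O$, and consider $J$ of size $j$ and $p\in J$. By submodularity, deleting the elements of $K\cap(E\times\{p\})$ separately decreases $f(K_J)$ by a total of at most $f(K_J)-f(K_{J-p})$. Elements in layers outside $J$ have no effect. Summing over $p\in J$ and averaging over $J$ gives

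$$\partial_K(K)\le\sum_{j=1}^\ell\omega_j\big(G_j(K)-G_{j-1}(K)\big). \tag{7}$$

Similarly, for $p\in J$ the elements of $O\times\{p\}$ contribute at least $\sum_{o\in O}f(o\mid A_J)\ge f(O)-f(A_J)$. Moreover, $f(A_J)\le f(K_J)+\delta|A\setminus K|$. Therefore

$$\frac1\ell\sum_{p=1}^\ell\partial_A(O\times\{p\})\ge\sum_{j=1}^\ell\frac{\omega_j}\ell\big(f(O)-G_j(K)\big)-\delta|A\setminus K|. \tag{8}$$

Put $D_j=f(O)-G_j(K)$. When (7) is subtracted from (8), the sums on the right telescope:

$$\sum_{j=1}^\ell\omega_j\Big(\frac{D_j}\ell+D_j-D_{j-1}\Big)=\sum_{j=1}^\ell\big(\omega_{j+1}D_j-\omega_jD_{j-1}\big)=(1-\omega_1)f(O)-f(\pi(K)).$$

Choosing $p$ to maximize $\partial_A(O\times\{p\})$ gives the second property, even without the term $\delta/\ell$.

For the sampled version, replace each $G_j$ by the average over $N=32n^5\ell^7$ independent uniformly random sets $J$ of size $j$. The result $\tilde\Phi$ is always a polymatroid function with $\tilde\Phi(S)\le\ell f(\pi(S))$.

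Each sample lies in $[0,n\delta]$. By Hoeffding's inequality, a fixed $G_j(S)$ is estimated with error above $\delta/(4n\ell^3)$ with probability at most $2e^{-4n\ell}$. Take a union bound over the $\ell\cdot2^{n\ell}$ pairs $(j,S)$. With probability at least $1-2^{-\ell}$,

$$|\tilde\Phi(S)-\Phi(S)|\le\frac{\delta}{4n\ell^2}\qquad\text{for all } S\subseteq\hat E .$$

In this event, singletons have value at most $(1-1/e+1/4)\delta\le\delta$. The expression $\partial_A(O\times\{p\})-\partial_K(K)$ contains at most $2n\ell$ marginal values, so it changes by at most $\delta/\ell$. Hence $\tilde\Phi$ is an $\ell$-guide. ∎
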